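\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\Ocal{\mathcal{O}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\hra{\hookrightarrow}

\begin{document}

\title{A short construction of Runge tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Runge tube, Stein manifold, density property, holomorphic automorphism}
\subjclass[2020]{32E10, 32E30, 32H02, 32M17}

\begin{abstract}
Forstneri\v c and Wold proved that if $Y$ is a Stein manifold with the density
property, then the normal bundle of any $\Ocal(Y)$-convex submanifold is
biholomorphic to a Runge domain in $Y$. We give a simpler proof. One inequality
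at each step of the construction makes the limit map both injective and Runge.
No holomorphic convexity is carried through the induction, and the product
formula for flows replaces the Anders\'en--Lempert theorem on isotopies.
The proof also yields their interpolation theorem for algebraic submanifolds
of $\C^n$ of codimension at least two.
\end{abstract}

\maketitle

\section{Introduction}

Does $\C^2$ contain a Runge domain biholomorphic to $\C^*\times\C$? This question
goes back to the work of Bedford and Smillie \cite{BS} on H\'enon maps.
Bracci, Raissy and Stens\o nes \cite{BRS} found such a domain as a basin of an
automorphism. Forstneri\v c and Wold \cite{FW} then showed that Runge domains
biholomorphic to vector bundles, called \emph{Runge tubes}, are plentiful in
Stein manifolds with the density property. In this note we prove their theorem
by a shorter argument that uses fewer tools.

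As in \cite{FW}, we say that a complex manifold $Y$ has the \emph{density
property} if finite sums of $\C$-complete holomorphic vector fields are dense,
in the compact-open topology, among all holomorphic vector fields on $Y$.
The notion is due to Varolin \cite{V}; the basic example is $\C^n$ for $n>1$
\cite{AL}. We fix a complete distance function $d$ inducing the topology of $Y$,
and write $d_K(F,G)=\sup_K d(F,G)$ for maps $F,G\colon K\to Y$.

\begin{theorem}[{\cite[Theorem 1.1]{FW}}]\label{th:main}
Let $Y$ be a Stein manifold with the density property. Let $\theta\colon X\hra Y$
be a holomorphic embedding of a Stein manifold of smaller dimension, with
$\Ocal(Y)$-convex image and with normal bundle $\pi\colon E\to X$.
For every compact set $C\subset X$ and every $\epsilon>0$ there is a
biholomorphic map $F$ from $E$ onto a Runge domain in $Y$ such that
$d_C(F,\theta)<\epsilon$.
\end{theorem}

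Here $X$ is identified with the zero section of $E$. The image $\theta(X)$ is a
locally closed submanifold. It is \emph{$\Ocal(Y)$-convex} if it contains the
$\Ocal(Y)$-hull of each of its compact subsets, as is always the case when
$\theta$ is proper. An open set $D\subset Y$ is \emph{Runge} if $\Ocal(Y)|_D$
is dense in $\Ocal(D)$. The embedding $x\mapsto(x,1/x)$ of $\C^*$ in $\C^2$ has
trivial normal bundle, so the theorem answers the opening question.

Our proof also covers the second theorem of \cite{FW}, in which the zero section
stays in place.

\begin{theorem}[{\cite[Theorem 1.4]{FW}}]\label{th:main2}
If $\theta\colon X\hra\C^n$ is a proper holomorphic embedding onto an algebraic
submanifold of codimension at least two, then $\theta$ extends to a biholomorphic
map from its normal bundle onto a Runge domain in $\C^n$.
\end{theorem}

We take the basic move from \cite{FW}: shrink the fibres of $E$ into a tubular
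neighborhood, and approximately undo the shrinking by an automorphism of $Y$.
Related limit constructions appear in Dixon and Esterle \cite{DE}, Wold \cite{W},
and Arosio, Bracci and Wold \cite{ABW}. Gorai and Paul \cite{GP} recently gave a
general embedding theorem of this type for increasing unions of Stein manifolds.
In \cite{FW,ABW,GP} one constructs embeddings with holomorphically convex or
Runge images, and then has to know that injectivity and the Runge property each
survive in the limit. The proof in \cite{FW} exhausts $E$ by $\Ocal(E)$-convex
compact sets that are star-shaped in the fibres, and checks at every step that
various images of these sets are $\Ocal(Y)$-convex. It applies the
Anders\'en--Lempert theorem on isotopies \cite{FR}, \cite[Theorem 4.10.5]{F},
and it ends with a stability theorem for the holomorphic convexity of strongly
pseudoconvex domains. Two observations allow us to omit all of this.

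The first is that it suffices to find a holomorphic map $F\colon E\to Y$ for which
the functions $g\circ F$, $g\in\Ocal(Y)$, are dense in $\Ocal(E)$. This elementary
criterion is surely well known. Its advantage here is that it amounts to countably
many \emph{open} conditions on $F$. They can be secured one at a time and pass to
the limit, so neither a Hurwitz argument nor a stability theorem is needed.

The second is that every step can be performed in the original tubular
neighborhood, without reference to the shape of the sets obtained earlier.
There we only have to approximate one function and one vector field. The latter
is the Euler field of $E$, which is also used in \cite{FW} for
Theorem \ref{th:main2}. Its flow is approximated by the product formula, the
elementary step that underlies Anders\'en--Lempert theory. Thus the density
property enters straight from its definition, and any compact exhaustion of $E$
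will do.

\begin{remark}
For the hyperbola $\{zw=1\}\subset\C^2$ these approximations are explicit.
The map $(x,v)\mapsto(x,(1+v)/x)$ identifies $\C^*\times\{|v|<1\}$ with the tube
$\{|zw-1|<1\}$, and the Euler field becomes $(w-1/z)\,\partial_w$. Both uses of the
Oka--Weil theorem below reduce to the expansion $1/z=w\sum_{k\ge0}(1-zw)^k$ on
this tube. Our argument does not address the question, raised in \cite{FW},
whether $F$ can be chosen to agree with the inclusion of the hyperbola.
\end{remark}

\section{Proof of Theorems \ref{th:main} and \ref{th:main2}}

Let $X$, $Y$, $E$ and $\theta$ be as in Theorem \ref{th:main}. The total space
$E$ is a Stein manifold of the same dimension as $Y$. We use three classical
results, none of which involves the density property.

\begin{itemize}
\item[(A)] \emph{Tubular neighborhoods} (\cite{DG}, \cite[Theorem 3.3.3]{F}).
The embedding $\theta$ extends to a biholomorphic map, still denoted by $\theta$,
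from an open neighborhood $\Omega\subset E$ of $X$ onto an open subset of $Y$.

\item[(B)] \emph{The Oka--Weil theorem} (\cite[Chapter V]{H}).
A compact $\Ocal(Y)$-convex set has a basis of compact $\Ocal(Y)$-convex
neighborhoods. A function or vector field that is holomorphic near such a set is
a uniform limit on it of holomorphic functions or vector fields on $Y$.

\item[(C)] \emph{The Lie--Trotter product formula} (\cite[Sect.\ 4.8]{F}).
Let $W_1,\dots,W_m$ be complete holomorphic vector fields on $Y$, with flows
$\gamma^1_u,\dots,\gamma^m_u$, and let $T>0$. As $k\to\infty$, the automorphisms
$(\gamma^1_{T/k}\circ\dots\circ\gamma^m_{T/k})^k$ converge to the time-$T$ map of
$W_1+\dots+W_m$, uniformly on every compact set on which that map is defined.
\end{itemize}

\begin{lemma}\label{lem:dense}
If $F\colon E\to Y$ is holomorphic and $\{g\circ F: g\in\Ocal(Y)\}$ is dense in
$\Ocal(E)$, then $F$ is biholomorphic onto a Runge domain.
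\end{lemma}

\begin{proof}
If $F(a)=F(b)$, then $f(a)=f(b)$ for all $f\in\Ocal(E)$ by density. Likewise, if
$dF(\xi)=0$, then $df(\xi)=0$ for all $f\in\Ocal(E)$. Since $E$ is Stein, these
conditions give $a=b$ and $\xi=0$, respectively. So $F$ is biholomorphic onto an
open set $D\subset Y$, and the hypothesis now says that $\Ocal(Y)|_D$ is dense
in $\Ocal(D)$.
\end{proof}

For $t>0$ put $\theta_t(v)=\theta(tv)$, where $tv$ is the fibrewise multiple of
$v\in E$. This map is holomorphic on the open set $\{v:tv\in\Omega\}$ and equals
$\theta$ on $X$.

\begin{lemma}\label{lem:step}
For every compact set $K\subset E$ there is a number $\tau(K)>0$ such that,
whenever $0<s<t\le\tau(K)$, the maps $\theta_s$ and $\theta_t$ are defined near
$K$, and
\begin{itemize}
\item[\rm(a)] each $f\in\Ocal(E)$ is a uniform limit on $K$ of functions
$g\circ\theta_t$ with $g\in\Ocal(Y)$;
\item[\rm(b)] $\theta_t$ is a uniform limit on $K$ of maps $\alpha\circ\theta_s$
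with $\alpha\in\Aut(Y)$.
\end{itemize}
\end{lemma}

\begin{proof}
The hull of $\theta(\pi(K))$ lies in $\theta(X)$, so it has a compact
$\Ocal(Y)$-convex neighborhood $N\subset\theta(\Omega)$. By compactness, the open
set $\theta^{-1}(\mathring N)\supset\pi(K)$ contains $tK$ for all $t$ in some
interval $[0,\tau(K)]$.

(a) The function $y\mapsto f(t^{-1}\theta^{-1}(y))$ is holomorphic on
$\theta(\Omega)$, and its composition with $\theta_t$ is $f$. Approximate it on
$N$ by (B).

(b) The Euler field of $E$ is the holomorphic vector field with flow
$v\mapsto e^uv$. Let $V$ be its push-forward to $\theta(\Omega)$, and put
$T=\log(t/s)$. For $v\in K$, the integral curve $u\mapsto\theta(e^usv)$,
$0\le u\le T$, of $V$ runs from $\theta_s(v)$ to $\theta_t(v)$. These curves fill
a compact subset of $\mathring N$. By (B) and the density property, $V$ is a
uniform limit on $N$ of finite sums $W$ of complete holomorphic vector fields on
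$Y$. Integral curves depend continuously on the field. Hence, for $W$ close to
$V$ on $N$, the time-$T$ map of $W$ is defined on $\theta_s(K)$ and is uniformly
close there to that of $V$. By (C), it is a uniform limit on $\theta_s(K)$ of
automorphisms of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take compact sets $C\subset K_1\subset K_2\subset\cdots$ whose interiors cover
$E$, and numbers $t_1>t_2>\dots>0$ with $t_j\le\tau(K_j)$. Let $f_1,f_2,\dots$ run
through a countable dense subset of $\Ocal(E)$, each element occurring infinitely
often. We construct numbers $\epsilon_j>0$ and maps
\[
   F_j=\phi_j\circ\theta_{t_j},\qquad \phi_j\in\Aut(Y),
\]
starting with $\epsilon_0=\epsilon$ and $\phi_1=\mathrm{id}$.

Suppose that $\epsilon_{j-1}$ and $\phi_j$ have been chosen. Since composition
with $\phi_j$ is a bijection of $\Ocal(Y)$, Lemma \ref{lem:step}(a) gives
$g_j\in\Ocal(Y)$ with $|g_j\circ F_j-f_j|<1/j$ on $K_j$. As $K_j$ is compact, there
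is $\epsilon_j\in(0,\epsilon_{j-1}/2)$ such that, for every map $G\colon K_j\to Y$,
\begin{equation}\label{eq:open}
   d_{K_j}(G,F_j)<2\epsilon_j
   \quad\Longrightarrow\quad
   |g_j\circ G-f_j|<1/j \ \text{ on } K_j.
\end{equation}
By Lemma \ref{lem:step}(b) and the continuity of $\phi_j$, we can choose
$\alpha_j\in\Aut(Y)$ so that the map $F_{j+1}$ given by
$\phi_{j+1}=\phi_j\circ\alpha_j$ satisfies $d_{K_j}(F_{j+1},F_j)<\epsilon_j$.

Since $\sum_{i\ge j}\epsilon_i<2\epsilon_j$, the maps $F_j$ converge locally
uniformly to a holomorphic map $F\colon E\to Y$ with $d_{K_j}(F,F_j)<2\epsilon_j$
for all $j$. The case $j=1$ gives $d_C(F,\theta)<\epsilon$. By \eqref{eq:open},
$|g_j\circ F-f_j|<1/j$ on $K_j$ for every $j$. Hence the functions $g_j\circ F$ are
dense in $\Ocal(E)$, and Lemma \ref{lem:dense} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main2}]
Put $A=\theta(X)$. Let $\mathcal L$ be the closure of the space of finite sums of
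complete holomorphic vector fields on $\C^n$ that vanish on $A$. It suffices to
approximate $V$ on $N$, in the proof of Lemma \ref{lem:step}(b), by elements of
$\mathcal L$. Indeed, the automorphisms given by (C) then fix $A$ pointwise, so
every $F_j$ agrees with $\theta$ on $X$, and so does $F$.

The space $\mathcal L$ is a Lie algebra. To see this, let $U$ and $W$ be complete
fields vanishing on $A$, and let $\gamma_u$ be the flow of $U$. Then $\gamma_u^*W$
is again such a field, and $[U,W]=\lim_{u\to0}(\gamma_u^*W-W)/u\in\mathcal L$.
The claim follows because the bracket is bilinear and continuous. (With $A$ empty,
this also shows that our definition of the density property agrees with the usual
one in terms of Lie algebras.)

As in \cite{FW}, we now use a theorem of Kaliman and Kutzschebauch
\cite[Theorem 6]{KK}: if $A\subset\C^n$ is a closed algebraic submanifold of
codimension at least two, then every polynomial vector field vanishing on $A$ lies
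in the Lie algebra generated by the complete ones vanishing on $A$. All these
fields therefore belong to $\mathcal L$. Let $p_1,\dots,p_r$ generate the ideal of
$A$ in the polynomial ring; they also generate its analytic ideal sheaf. Since $V$
vanishes on $A$, Cartan's Theorem B gives $V=\sum_i p_iV_i$ with holomorphic vector
fields $V_i$ on a Stein neighborhood of $N$. By (B) we can approximate each $V_i$
on $N$ by a polynomial field, which gives the required approximation of $V$.
\end{proof}

\end{document}
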